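\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\D}[2]{\mathbb{D}(#1\Vert #2)}
\newcommand{\pn}{{\otimes n}}
\newcommand{\hQ}{\widehat{Q}^n}
\newcommand{\hW}{\widehat{W}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\bw}{\overline{w}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eqdef}{\triangleq}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Covert Communication over Noisy Channels:\\ A One-Lemma Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bloch's coding theorem gives the message and key sizes with which one can communicate over a discrete memoryless channel without being noticed by a warden. We give a short, self-contained proof of this theorem, including its exponential error bound and its two-sided exponential estimate of the warden's divergence. One lemma about the sum of the likelihoods in a random codebook yields both reliability and resolvability. The receiver recognizes silence through decoy codewords, whose analysis is a symmetry argument, and an exact identity converts resolvability into covertness. The proof needs no typical sets, decoding thresholds, tail bounds, or Pinsker inequality, and it quotes no coding theorem. It applies however slowly the codeword weight grows, whereas the original estimates need the weight to outgrow the logarithm of the blocklength.
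\end{abstract}

\section{Introduction}
\label{sec:intro}

A transmitter may need to hide that it is transmitting at all. Channel noise makes this possible, subject to a square root law: $n$ channel uses carry only about $\sqrt n$ covert bits. Bash, Goeckel, and Towsley~\cite{Bash} proved this for Gaussian channels with a shared key, and Che, Bakshi, and Jaggi~\cite{Che} removed the key for suitable binary symmetric channels. For discrete memoryless channels (DMCs), Wang, Wornell, and Zheng~\cite{Wang} and Bloch~\cite{Bloch} found the optimal constant. The main theorem of Bloch~\cite[Theorem 2]{Bloch} attains the optimal message size and the optimal key size together, with errors exponentially small in the mean codeword weight $t$.

Bloch's proof has a reliability half and a resolvability half. Each has its own modified typical set and its own one-shot lemma~\cite[Lemmas 3 and 4]{Bloch}, followed by a Chernoff bound on the weight and a Hoeffding bound conditioned on the weight. Pinsker's inequality then turns resolvability into covertness. Two of these steps lose a factor $n$, so the bounds are conclusive only when $t$ exceeds a multiple of $\log n$, although the theorem is stated for every $t\to\infty$. Accordingly, Bullock \emph{et al.}~\cite{Bullock}, citing an erratum to~\cite{Bloch}, record the classical range as $t/\log n\to\infty$.

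Later work uses pulse-position modulation to reach second-order asymptotics~\cite{TB,Zhang}, or replaces typical sets by moments of the information density~\cite{TSB,Bullock,Bouette}. The argument closest to ours, and the simplest earlier one we know, is that of Tahmasbi, Savard, and Bloch~\cite{TSB} for fading channels. It quotes one one-shot bound for reliability and another for resolvability, and controls both through the same moment function. That function is expanded in its order $s$, with a remainder that forces $s\to0$ as $n$ grows. The outcome has weaker exponents, bounds the warden's divergence from above only, and does not address the detection of silence. The classical-quantum theorem of~\cite{Bullock} is two-sided, but has weaker exponents and a narrower range of $t$.

We prove Bloch's theorem as originally stated, in three steps.
\begin{itemize}
\item \emph{One lemma serves both channels.} The sum of the likelihoods in a random codebook is dominated by the transmitted word when the codebook is small, and is close to its mean when the codebook is large (Lemma~\ref{lm:sum}). The proof consists of Jensen's inequality and a derivative. It replaces both one-shot lemmas and all four tail bounds.
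\item \emph{Silence is detected by symmetry.} The receiver decodes in a larger codebook, most of whose words are decoys that are never sent. Pure noise favors no word over another, so it rarely selects a real one.
\item \emph{Covertness follows from an identity.} The deviation of the warden's divergence from its target equals the resolvability error plus a small multiple of the deviation of the average codeword weight from $t$. No factor $n$ appears.
\end{itemize}

The random ensemble and the strategy of imitating a low-weight product process are Bloch's. The inequalities inside the lemma are also classical. The Jensen step is used for resolvability in~\cite{Hayashi06,Hou} and for decoding in~\cite{Yassaee}. Fractional moments go back to Gallager~\cite{Gallager65} for decoding, and the case $s>0$ of~\eqref{eq:moment} below is essentially the resolvability bound of Hayashi~\cite{Hayashi11}. Expanding in the frequency of the costly symbol at fixed $s$ is familiar from energy-limited channels~\cite{Gallager87}; see also~\cite{TBT} for covert error exponents. The decoys work on the same principle as a redundancy check. Our contribution is the reduction of the entire theorem to these few steps.

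Sections~\ref{sec:notation} and~\ref{sec:model} give the notation, the model, and the lemma. Section~\ref{sec:main} proves the theorem. The last two sections are not needed for that proof: Section~\ref{sec:converse} records the matching converse, and Section~\ref{sec:ext} treats larger alphabets.

\section{Notation}
\label{sec:notation}

Logarithms are natural, $[a]^+\eqdef\max(a,0)$, $\D{\cdot}{\cdot}$ is relative entropy, and $\I(\cdot\,;\cdot)$ is mutual information. We write $\chi_2(P\Vert Q)\eqdef\sum_v (P(v)-Q(v))^2/Q(v)$. The weight of a word $\mathbf{x}\in\{0,1\}^n$ is its number of ones.

A binary-input DMC is a pair $(R_0,R_1)$ of distributions on a finite alphabet. The input $\mathbf{x}$ produces the output distribution $R_{\mathbf{x}}\eqdef R_{x_1}\otimes\cdots\otimes R_{x_n}$. All our channels satisfy $R_1\ll R_0$, so we discard the letters that never occur and assume $R_0>0$. For $\alpha\in[0,1]$, we let $\Pi_\alpha$ be the Bernoulli distribution with mean $\alpha$, and $R_\alpha\eqdef(1-\alpha)R_0+\alpha R_1$.

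\section{Covert communication model}
\label{sec:model}

Alice reaches Bob through a DMC $(P_0,P_1)$ and is overheard by the warden through a DMC $(Q_0,Q_1)$. As in~\cite{Bloch}, we assume
\begin{equation}
P_1\ll P_0,\qquad Q_1\ll Q_0,\qquad Q_1\neq Q_0.\label{eq:assume}
\end{equation}
We abbreviate $D_P\eqdef\D{P_1}{P_0}$, $D_Q\eqdef\D{Q_1}{Q_0}>0$, and $\chi_2\eqdef\chi_2(Q_1\Vert Q_0)>0$.

The message $W\in\{1,\dots,M\}$ and the key $S\in\{1,\dots,K\}$ are independent and uniform. When Alice is active ($T=1$), she sends a codeword $\mathbf{x}_{WS}\in\{0,1\}^n$. When she is silent ($T=0$), the input is the all-zero word. Bob computes estimates $\hW$ and $\hT$ from his output $\bY$ and the key. His error probability, averaged over the key, is
\begin{equation}
P_{\mathrm{err}}\eqdef\Prob(\hW\neq W\mid T=1)+\Prob(\hT\neq0\mid T=0).\label{eq:perr}
\end{equation}
The warden knows the code but not the key. His observation has distribution $Q_0^\pn$ if $T=0$, and
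\[
\hQ\eqdef\frac1{MK}\sum_{i=1}^M\sum_{j=1}^K Q_{\mathbf{x}_{ij}}
\]
if $T=1$. Covertness is measured by $\D{\hQ}{Q_0^\pn}$.

\subsection{The covert process}

Codewords will be drawn from $\Pi_\alpha^\pn$, where $\alpha=\alpha_n\in(0,1)$ satisfies
\begin{equation}
\alpha\to0\qquad\text{and}\qquad t\eqdef n\alpha\to\infty.\label{eq:regime}
\end{equation}
For such a word $\bX$ and any channel, $\E R_{\bX}(\mathbf{v})=R_\alpha^\pn(\mathbf{v})$ for every $\mathbf{v}$. The code will imitate $Q_\alpha^\pn$ at the warden. At $\alpha=0$, the function $\D{Q_\alpha}{Q_0}$ and its first derivative vanish, and its second derivative is $\chi_2$. Hence
\begin{equation}
\D{Q_\alpha}{Q_0}=(1+o(1))\,\alpha^2\chi_2/2\qquad(\alpha\to0).\label{eq:taylor}
\end{equation}
Thus $Q_\alpha^\pn$ is covert when $\alpha=o(1/\sqrt n)$. We use~\eqref{eq:taylor} only for Corollary~\ref{cor:scaling} and the converse.

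\subsection{Technical digression: the sum of the likelihoods}

Fix a channel with $R_1\ll R_0$. Draw $\bX_1,\dots,\bX_N$ independently from $\Pi_\alpha^\pn$, send $\bX_1$, and call the output $\bV$. Define
\[
U_i\eqdef\frac{R_{\bX_i}(\bV)}{R_\alpha^\pn(\bV)},\qquad \Sigma\eqdef U_1+\dots+U_N .
\]
Note that $U_1>0$ almost surely.

\begin{lemma}
\label{lm:sum}
Let $D\eqdef\D{R_1}{R_0}$ and $r\neq D$. There is $c>0$, depending only on $r$ and the channel, such that under~\eqref{eq:regime} and for all large $n$,
\begin{align}
\E\log(\Sigma/U_1)&\leq e^{-ct}\qquad\text{if $r<D$ and $N\leq e^{rt}$},\label{eq:small}\\
\E\log(\Sigma/N)&\leq e^{-ct}\qquad\text{if $r>D$ and $N\geq e^{rt}$}.\label{eq:large}
\end{align}
\end{lemma}

\begin{IEEEproof}
Given $(\bX_1,\bV)$, each of $U_2,\dots,U_N$ has mean $1$, so $\Sigma$ has conditional mean at most $U_1+N$. By Jensen's inequality, the two left-hand sides are at most $\E\log(1+N/U_1)$ and $\E\log(1+U_1/N)$, respectively.

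Let $s$ have the sign of $r-D$, with $0<|s|<1$. For $u\geq0$ we have $|s|\log(1+u)\leq\log(1+u^{|s|})\leq u^{|s|}$. In either case, the left-hand side is therefore at most
\begin{equation}
\frac1{|s|}\,\E\big[(U_1/N)^s\big]\leq\frac1{|s|}\,e^{-srt}F_s(\alpha)^n.\label{eq:moment}
\end{equation}
Here we used that $U_1$ is a product of $n$ independent factors, each with $s$-th moment
\[
F_s(\alpha)\eqdef\sum_v\big((1-\alpha)R_0(v)^{1+s}+\alpha R_1(v)^{1+s}\big)R_\alpha(v)^{-s}.
\]
We have $F_s(0)=1$. In the derivative at $\alpha=0$, the factor $R_\alpha^{-s}$ contributes $-s\sum_v(R_1(v)-R_0(v))=0$, so
\begin{equation}
F_s'(0)=\sum_v R_1(v)^{1+s}R_0(v)^{-s}-1=sD+o(s)\qquad(s\to0).\label{eq:derivative}
\end{equation}
Since $s(r-D)=|s|\,|r-D|$, we can fix a small $s$ and a $c>0$ with $F_s'(0)<sr-2c$. For all small $\alpha$, we then have $F_s(\alpha)\leq1+(sr-2c)\alpha\leq e^{(sr-2c)\alpha}$. So~\eqref{eq:moment} is at most $e^{-2ct}/|s|$, which is at most $e^{-ct}$ for large $t$.
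\end{IEEEproof}

\section{Likelihood-sum based covert communication}
\label{sec:main}

The following is~\cite[Theorem 2]{Bloch}. That statement leaves the rounding of $M$ and $K$ implicit. We round in the more demanding direction, the message size up and the key size down.

\begin{theorem}
\label{th:main}
Assume~\eqref{eq:assume} and fix $\xi\in(0,1)$. There are $\xi_1,\xi_2>0$, depending only on $\xi$ and the two channels, with the following property. Let $\omega_n\to0$ with $t=\omega_n\sqrt n\to\infty$, and let $\alpha=\omega_n/\sqrt n$. For every large $n$, some scheme with
\[
M=\left\lceil e^{(1-\xi)tD_P}\right\rceil,\qquad K=\left\lfloor e^{t\,[(1+\xi)D_Q-(1-\xi)D_P]^+}\right\rfloor
\]
satisfies
\[
P_{\mathrm{err}}\leq e^{-\xi_1t},\qquad\left|\D{\hQ}{Q_0^\pn}-\D{Q_\alpha^\pn}{Q_0^\pn}\right|\leq e^{-\xi_2t}.
\]
\end{theorem}

\begin{remark}
If $D_P>D_Q$ and $\xi$ is small, then $K=1$ and the scheme is keyless. The proof uses the conditions on $\omega_n$ only through~\eqref{eq:regime}, so it also covers constant $\omega_n$.
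\end{remark}

\begin{IEEEproof}
We apply~\eqref{eq:small} to Bob's channel and~\eqref{eq:large} to the warden's. Throughout, $n$ is large.

\paragraph{Random codebook with decoys}
Suppose that $D_P>0$; the degenerate case is settled at the end. Let $M'\eqdef\lfloor e^{(1-\xi/2)tD_P}\rfloor\geq M$. Draw words $\bX_{ij}$, for $i\leq M'$ and $j\leq K$, independently from $\Pi_\alpha^\pn$. Alice sends $\bX_{WS}$, so the words with $i>M$ are never sent. They are the decoys.

Given the key $j$, Bob maximizes $P_{\bX_{ij}}(\bY)$ over all $i\leq M'$. If the maximizer $i$ is unique and $i\leq M$, he outputs $\hT=1$ and $\hW=i$. Otherwise he outputs $\hT=0$ and $\hW=0$, which counts as an error when Alice is active.

\paragraph{Reliability analysis}
Probabilities here include the draw of the codebook. If Alice is silent, $\bY$ is independent of the codebook. Each of the $M'$ indices is then equally likely to be the unique maximizer, so
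\begin{equation}
\Prob(\hT\neq0\mid T=0)\leq M/M'\leq4e^{-\xi tD_P/2}.\label{eq:alarm}
\end{equation}
If Alice is active, we may take $W=S=1$ by symmetry. This is the setting of Lemma~\ref{lm:sum} for Bob's channel, with $N=M'$. An error requires $U_i\geq U_1$ for some $i\neq1$, and then the nonnegative variable $\log(\Sigma/U_1)$ is at least $\log2$. By~\eqref{eq:small} with $r=(1-\xi/2)D_P$, there is $c_1>0$ such that
\begin{equation}
\Prob(\hW\neq W\mid T=1)\leq e^{-c_1t}/\log2.\label{eq:error}
\end{equation}

\paragraph{Covertness analysis}
The warden's distribution involves only the $MK$ real codewords, and
\[
MK\geq\tfrac12e^{(1+\xi)tD_Q}\geq e^{(1+\xi/2)tD_Q}.
\]
Consider Lemma~\ref{lm:sum} for his channel, with $N=MK$. The ratio $\hQ/Q_\alpha^\pn$ at his output is exactly $\Sigma/N$. By symmetry among the codewords and~\eqref{eq:large} with $r=(1+\xi/2)D_Q$, there is $c_2>0$ such that
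\begin{equation}
\E\,\D{\hQ}{Q_\alpha^\pn}=\E\log(\Sigma/N)\leq e^{-c_2t}.\label{eq:resolve}
\end{equation}

Let $\bw$ be the average weight of the real codewords, and let $h\eqdef\log(Q_\alpha/Q_0)$. The $n$ one-letter marginals of $\hQ$ add up to $nQ_0+\bw(Q_1-Q_0)$, and those of $Q_\alpha^\pn$ add up to $nQ_0+t(Q_1-Q_0)$. For every codebook, therefore,
\begin{align}
\D{\hQ}{Q_0^\pn}-\D{Q_\alpha^\pn}{Q_0^\pn}
&=\D{\hQ}{Q_\alpha^\pn}+\sum_{\bz}\big(\hQ(\bz)-Q_\alpha^\pn(\bz)\big)\sum_{k=1}^nh(z_k)\nonumber\\
&=\D{\hQ}{Q_\alpha^\pn}+\kappa\,(\bw-t),\label{eq:identity}
\end{align}
where $\kappa\eqdef\sum_z(Q_1(z)-Q_0(z))h(z)$. Since $h\to0$ as $\alpha\to0$, we have $|\kappa|\leq1$. Finally, $\bw$ is the average of $MK$ independent binomial variables with mean $t$ and variance at most $t$, so
\begin{equation}
\E|\bw-t|\leq\sqrt{t/(MK)}\leq\sqrt t\,e^{-tD_Q/2}.\label{eq:weight}
\end{equation}

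\paragraph{Choice of a specific code}
Let $\xi_1=\xi_2\eqdef\frac12\min\{c_1,\,\xi D_P/2,\,c_2,\,D_Q/2\}$. Adding~\eqref{eq:alarm}, \eqref{eq:error}, \eqref{eq:resolve}, and~\eqref{eq:weight} gives
\begin{equation}
\E\left[P_{\mathrm{err}}+\D{\hQ}{Q_\alpha^\pn}+|\bw-t|\right]\leq e^{-\xi_1t}.\label{eq:total}
\end{equation}
Fix codewords and decoys for which the bracket is at most its mean. By~\eqref{eq:identity}, this deterministic scheme satisfies both bounds.

If $D_P=0$, then $M=1$, and the constant estimates $\hW=1$, $\hT=0$ make~\eqref{eq:perr} zero. No decoys are needed and the covertness analysis is unchanged, so~\eqref{eq:total} holds with $\xi_1=\xi_2=\frac12\min\{c_2,D_Q/2\}$.
\end{IEEEproof}

The scaling constants of~\cite[Corollary 2]{Bloch} follow. Write $\delta_n\eqdef\D{\hQ}{Q_0^\pn}$.

\begin{corollary}
\label{cor:scaling}
Assume~\eqref{eq:assume}. For each $\xi\in(0,1)$, some sequence of schemes has $P_{\mathrm{err}}\to0$, $\delta_n\to0$, and
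\[
\frac{\log M}{\sqrt{n\delta_n}}\to\sqrt{\frac2{\chi_2}}\,(1-\xi)D_P,\qquad
\frac{\log K}{\sqrt{n\delta_n}}\to\sqrt{\frac2{\chi_2}}\,\big[(1+\xi)D_Q-(1-\xi)D_P\big]^+.
\]
\end{corollary}
\begin{IEEEproof}
Take $\omega_n=1/\log n$ in Theorem~\ref{th:main}. Then $e^{-\xi_2t}=o(\omega_n^2)$, so~\eqref{eq:taylor} gives $\delta_n\sim\omega_n^2\chi_2/2$. Hence $\sqrt{n\delta_n}\sim t\sqrt{\chi_2/2}$.
\end{IEEEproof}

\section{Converse result}
\label{sec:converse}

For completeness, we show that these constants are optimal as $\xi\to0$; compare~\cite[Theorem 3]{Bloch}. The argument condenses those of~\cite{Wang,Bloch}, and we claim no new idea in it.

\begin{theorem}
Assume~\eqref{eq:assume}. Every sequence of schemes with $P_{\mathrm{err}}\to0$ and $0<\delta_n\to0$ satisfies
\[
\limsup_{n\to\infty}\frac{\log M}{\sqrt{n\delta_n}}\leq\sqrt{\frac2{\chi_2}}\,D_P.
\]
If $D_P>0$ and the ratio converges to this bound, then
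\[
\liminf_{n\to\infty}\frac{\log M+\log K}{\sqrt{n\delta_n}}\geq\sqrt{\frac2{\chi_2}}\,D_Q.
\]
\end{theorem}
\begin{IEEEproof}
Let $\bw$ be the average codeword weight. Superadditivity of divergence from a product distribution, followed by convexity, gives $\delta_n\geq n\D{Q_{\bw/n}}{Q_0}$. Since $Q_1\neq Q_0$, this forces $\bw/n\to0$, and~\eqref{eq:taylor} yields
\begin{equation}
\bw\leq(1+o(1))\sqrt{2n\delta_n/\chi_2}.\label{eq:wbound}
\end{equation}
Send the codeword through a channel $(R_0,R_1)$, and let the output $\bV$ have distribution $\widehat R^n$. Averaging $\D{R_{\mathbf{x}_{ij}}}{R_0^\pn}$ over the code gives
\[
\bw\,\D{R_1}{R_0}=\I(W,S;\bV)+\D{\widehat R^n}{R_0^\pn}.
\]
Fano's inequality gives $(1-o(1))\log M\leq\I(W;\bY|S)\leq\I(W,S;\bY)$. Indeed, its binary entropy term is $o(\log M)$ when $M\geq2$, and the claim is trivial when $M=1$. Also, $\I(W,S;\bV)\leq\log(MK)$ for any channel. Applying the identity to Bob and to the warden, we obtain
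\[
(1-o(1))\log M\leq\bw D_P,\qquad\log(MK)\geq\bw D_Q-\delta_n.
\]
The first inequality and~\eqref{eq:wbound} prove the first claim. Under the hypothesis of the second claim, they force $\bw/\sqrt{n\delta_n}\to\sqrt{2/\chi_2}$. The second inequality then completes the proof, because $\delta_n/\sqrt{n\delta_n}\to0$.
\end{IEEEproof}

\section{Extensions}
\label{sec:ext}

\subsection{Several non-innocent symbols}

Suppose there are finitely many symbols $a\neq0$, with $P_a\ll P_0$, $Q_a\ll Q_0$, and $Q_a\neq Q_0$. Draw $a$ with probability $\alpha p_a$, where $\sum_ap_a=1$, and set $R_\alpha\eqdef(1-\alpha)R_0+\alpha\sum_ap_aR_a$. Theorem~\ref{th:main} then holds with $D_P=\sum_ap_a\D{P_a}{P_0}$ and $D_Q=\sum_ap_a\D{Q_a}{Q_0}$, and with exponents that may depend on $p$; compare~\cite[Theorem 4]{Bloch}.

Two steps change. The derivative~\eqref{eq:derivative} becomes the $p$-average of the same expression over $a$. The last term of~\eqref{eq:identity} becomes $\sum_a\kappa_a(\bw_a-p_at)$, where $\kappa_a\eqdef\sum_z(Q_a(z)-Q_0(z))h(z)\to0$ and $\bw_a$ is the average number of occurrences of $a$. The bound~\eqref{eq:weight} applies to each $\bw_a-p_at$.

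\subsection{Continuous outputs and Gaussian channels}

The proof never uses the smallest output probability, so it extends beyond finite alphabets.

\begin{theorem}
\label{th:general}
Theorem~\ref{th:main} holds for arbitrary output alphabets if $\chi_2(P_1\Vert P_0)$ and $\chi_2(Q_1\Vert Q_0)$ are finite.
\end{theorem}
\begin{IEEEproof}
For either channel, use densities with respect to $R_0$. Put $\ell\eqdef dR_1/dR_0\in L^2(R_0)$ and $\ell_\alpha\eqdef1+\alpha(\ell-1)$. For $\alpha\leq\frac12$ we have $\frac12\leq\ell_\alpha\leq1+\ell$. Finiteness of the alphabet was used only to justify~\eqref{eq:derivative} and to control $h$.

For~\eqref{eq:derivative}, write
\[
\frac{F_s(\alpha)-1}{\alpha}=\int\left((\ell^{1+s}-1)\,\ell_\alpha^{-s}+\frac{\ell_\alpha^{-s}-1}{\alpha}\right)dR_0.
\]
For $|s|<1$, the two terms are bounded in absolute value by $2(1+\ell)^2$ and $4|\ell-1|$. Dominated convergence gives the right derivative $F_s'(0)=\int(\ell^{1+s}-\ell)\,dR_0$. The quotient $(\ell^{1+s}-\ell)/s$ is monotone in $s$, so for $0<|s|\leq\frac12$ its absolute value is at most $2(\ell^{1/2}+\ell^{3/2})$. Hence $F_s'(0)/s\to\int\ell\log\ell\,dR_0=D$.

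For the warden's channel, $|h|=|\log\ell_\alpha|\leq2\alpha|\ell-1|$. Thus $h$ is integrable under $Q_0$ and $Q_1$, the identity~\eqref{eq:identity} holds, and $|\kappa|\leq2\alpha\chi_2\to0$.
\end{IEEEproof}

A Gaussian channel with inputs $0$ and $a$ and noise variance $\sigma^2$ has $\chi_2(R_1\Vert R_0)=e^{a^2/\sigma^2}-1$, so Theorem~\ref{th:general} applies to it. More generally, the hypotheses of~\cite[Theorem 6]{Bloch} imply those of Theorem~\ref{th:general}. The total variation bound stated there follows from~\eqref{eq:total} by Pinsker's inequality.

\end{document}
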